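\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{rmk}{Remark}

\title[Dolbeault formal metrics on K\"ahler surfaces]{Rigidity and flexibility of geometrically Dolbeault formal metrics on compact K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study geometrically Dolbeault formal Hermitian metrics on compact K\"ahler surfaces, with no Gauduchon or locally conformally K\"ahler assumption. If $b_1=0$, every geometrically formal K\"ahler metric is a limit of non-K\"ahler geometrically Dolbeault formal metrics. If $b_1>0$, none is, and every real-analytic geometrically Dolbeault formal metric is K\"ahler. The rigidity comes from a Liouville theorem for CR functions on a product of two curves.
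\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Kotschick \cite{Ko} calls a Riemannian metric \emph{geometrically formal} when its harmonic forms make up an algebra. The same requirement on the Dolbeault harmonic forms of a Hermitian metric defines \emph{geometrically Dolbeault formal} metrics \cite{TT,ST}, or \emph{GDF} metrics for short. The two conditions agree for a K\"ahler metric, which we then call a \emph{formal K\"ahler metric}.

Sferruzza \cite{Sf} classified the compact complex surfaces that carry a GDF metric. On each K\"ahler surface of his list there is a formal K\"ahler metric, and one would like to know whether there are any other GDF metrics. He proved that a GDF metric on such a surface is K\"ahler provided that it is Gauduchon or locally conformally K\"ahler. He also showed that this proviso is superfluous on tori and elliptic ruled surfaces, and necessary on $\CP^2$ and fake projective planes. Four families were left undecided: $\CP^1\times\CP^1$, fake quadrics, hyperelliptic surfaces, and properly elliptic surfaces. Guo and Zheng \cite{GZ} have since extended the rigidity of ABC-geometrically formal metrics from \cite{Sf} to Fujiki's class $\mathcal C$ in all dimensions, and have constructed non-K\"ahler geometrically Bott--Chern formal metrics. Their arguments use real closed harmonic representatives, which are not available for the Dolbeault Laplacian.

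We treat the four remaining families, and find that the answer depends only on the first Betti number. Spaces of metrics always carry the $C^\infty$ topology.

\begin{thm}\label{thm:main}
Let $X$ be a compact K\"ahler surface that admits a GDF metric. The following are equivalent:
\begin{enumerate}
\item $b_1(X)=0$,
\item $X$ carries a real-analytic GDF metric which is not K\"ahler,
\item some formal K\"ahler metric on $X$ is a limit of smooth non-K\"ahler GDF metrics,
\item every formal K\"ahler metric on $X$ is such a limit.
\end{enumerate}
\end{thm}

In particular, the K\"ahler metrics form an open and closed subset of the space of smooth GDF metrics exactly when $b_1>0$.

\subsection*{Surfaces with $b_1=0$}
The tangent bundle of $\CP^1\times\CP^1$ splits holomorphically into two line bundles. So does that of a fake quadric $\Gamma\backslash(\mathbb D\times\mathbb D)$ with $\Gamma\subset\operatorname{Aut}(\mathbb D)\times\operatorname{Aut}(\mathbb D)$. We call a Hermitian metric \emph{split} if the two summands are orthogonal.

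\begin{thm}\label{thm:split}
On these surfaces, every conformal class of split metrics contains a GDF metric, unique up to a constant factor.
\end{thm}

Split conformal classes depend on an arbitrary real function on $X$, and most of them contain no K\"ahler metric. Their Gauduchon representatives are the generalized K\"ahler metrics of Apostolov and Gualtieri \cite{AG}.

\subsection*{Surfaces with $b_1>0$}
Here we prove the following.

\begin{thm}\label{thm:rigid}
Let $g$ be a GDF metric on a compact K\"ahler surface $X$ with $b_1(X)>0$. Then $g$ is K\"ahler in each of these cases:
\begin{enumerate}
\item $g$ is real-analytic,
\item $g$ has a nonzero real-holomorphic Killing field,
\item $g$ is sufficiently close to a given formal K\"ahler metric.
\end{enumerate}
If $X=(E\times C)/G$ is hyperelliptic or properly elliptic, its formal K\"ahler metrics are exactly the products of a flat metric on $E$ with a $G$-invariant metric on $C$.
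\end{thm}

We attach to $g$ a CR structure on $E\times C$, a CR function $v$, and a fully nonlinear degenerate elliptic equation whose coefficients depend on $v$. The CR structure comes from an embedding in the product of $E$ with a twisted cotangent bundle of $C$, as in the work of Semmes \cite{Se} and Donaldson \cite{Do}. The main step is a Liouville theorem, which says that $v$ does not depend on the $E$-variable of this product. The equation can then be differentiated along $E$, and a maximum principle concludes.

We expect that every smooth GDF metric is K\"ahler when $b_1>0$, but we do not prove this. What remains open is the case of metrics on hyperelliptic and properly elliptic surfaces that satisfy none of the three conditions of Theorem~\ref{thm:rigid}; see Remark~\ref{rmk:open}.

Section~\ref{sec:prelim} collects the results we quote, and Section~\ref{sec:zero} deals with $b_1=0$. Section~\ref{sec:two} reduces rigidity to the Liouville property, which is established in Section~\ref{sec:liouville}. The proofs are completed in Section~\ref{sec:proofs}.

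\section{Preliminaries}\label{sec:prelim}

Let $(X,g)$ be a compact connected Hermitian surface with fundamental form $\omega$. A coframe $(\theta_1,\theta_2)$ is unitary if $\omega=i(\theta_1\wedge\bar\theta_1+\theta_2\wedge\bar\theta_2)$. On $(1,1)$-forms, the antilinear Hodge operator is
\begin{equation}\label{eq:star}
\ast\gamma=\overline{\tr_\omega\gamma}\;\omega-\bar\gamma .
\end{equation}
Such a form is Dolbeault harmonic if and only if $\dbar\gamma=\dbar\ast\gamma=0$, which is a conformally invariant condition. Harmonic forms of a real-analytic metric are real-analytic. The harmonic spaces vary continuously with the metric, because their dimensions are fixed. For a GDF metric, Dolbeault harmonic forms have constant norm \cite{ST}.

\begin{thm}[{\cite[Theorem 5, Lemma 7, Propositions 13 and 20]{Sf}}]\label{thm:sf}
A compact K\"ahler surface that admits a GDF metric admits a formal K\"ahler metric, and is of one of the following types.
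\begin{enumerate}
\item $\CP^2$ or a fake projective plane. Every Hermitian conformal class then contains a GDF metric, unique up to scale.
\item $\CP^1\times\CP^1$ or a fake quadric as in Theorem~\ref{thm:split}.
\item A torus or a projectively unitary elliptic ruled surface. Every GDF metric is then K\"ahler.
\item A quotient $(E\times C)/G$, where $E$ is an elliptic curve, $C$ has genus at least one, and the finite group $G$ acts freely and diagonally, by translations on $E$, with $C/G\simeq\CP^1$.
\end{enumerate}
\end{thm}

The first two types have $b_1=0$ and the last two have $b_1>0$. We also use four classical theorems.

\begin{itemize}
\item \emph{Gauduchon} \cite{Ga}. The solutions $f$ of $\del\dbar(f\omega)=0$ are the constant multiples of one positive function.
\item \emph{Bony} \cite{Bo}. Let $\sum Y_j^2u+Y_0u=0$, with smooth real vector fields $Y_j$. Then the set where $u$ attains its maximum is invariant under the flows of the $Y_j$, $j\geq1$.
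\item \emph{Docquier--Grauert} \cite{DG}. An unramified domain over a Stein manifold is Stein if every Hartogs figure in it, whose projection extends to the polydisc, extends to the polydisc itself.
\item \emph{Andreotti--Narasimhan} \cite{AN}. If $M'$ is a Stein Runge open subset of a Stein $n$-fold $M$, then $H_k(M,M')=0$ for $k>n$.
\end{itemize}

\section{Surfaces with $b_1=0$}\label{sec:zero}

For a surface of type (2), let $(z_1,z_2)$ be local product coordinates, and let $\omega_1,\omega_2$ be the constant curvature area forms of the two factors. Their classes span $H^2(X;\mathbb R)$. Moreover $b^-=1$, $h^{1,1}=2$, and $h^{p,q}=0$ for $p\neq q$.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $g'$ be a split metric with fundamental form $\omega$, and let $\beta\neq0$ be a real closed anti-self-dual form. It is primitive of type $(1,1)$. In a unitary coframe with $\theta_j$ proportional to $dz_j$, we have $\beta=\beta_1-\beta_2$, where
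\[
\beta_1=i\theta_1\wedge(s\bar\theta_1+t\bar\theta_2),\qquad
\beta_2=i\theta_2\wedge(s\bar\theta_2-\bar t\,\bar\theta_1),
\]
and $s$ is real. These are the components of $\beta$ for the holomorphic splitting of $\bigwedge^{1,0}X$. Hence they are globally defined and $\dbar$-closed. By \eqref{eq:star}, $\ast\beta_1=\beta_2$, so both are Dolbeault harmonic.

The form $s\omega=\beta_2+\bar\beta_1$ is $\del\dbar$-closed. By Gauduchon's theorem, $s$ vanishes either identically or nowhere. In the first case $\beta\wedge\omega_1=\beta\wedge\omega_2=0$, so $[\beta]=0$ and $\beta=0$. Thus $s$ has no zeros, and neither has $\beta$.

Put $g=|\beta|_{g'}\,g'$. Then $|\beta|_g=1$, so that
\[
\beta_1^2=\beta_2^2=0,\qquad \beta_1\wedge\beta_2=-\tfrac12\beta^2=\tfrac12\,dV_g .
\]
The Dolbeault harmonic forms of $g$ are spanned by $1,\beta_1,\beta_2,dV_g$, and therefore form an algebra. Finally, $\beta$ has constant norm for any GDF metric in the conformal class, which gives uniqueness.
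\end{proof}

\begin{exa}
Let $\varphi$ be a $C^2$-small real function, and set
\[
\beta=\omega_1-\omega_2+i\del\dbar\varphi,\qquad
\alpha=\omega_1+\omega_2+i\varphi_{z_1\bar z_1}dz_1\wedge d\bar z_1-i\varphi_{z_2\bar z_2}dz_2\wedge d\bar z_2 .
\]
Since $\alpha\wedge\beta=0$, the proof shows that $(-\beta^2/\alpha^2)^{1/2}\alpha$ is GDF.
\end{exa}

\begin{exa}
A GDF metric on a fake quadric need not be split. Let $X=(C_1\times C_2)/G$ be of unmixed type, with $G$ acting faithfully on $C_1$. Take a small bump function $f$ on $C_1$ whose translates have disjoint supports, and a holomorphic one-form $\vartheta\neq0$ on $C_2$. Put
\[
u=\sum_{\gamma\in G}\gamma^*(f\vartheta),\qquad \sigma_j=\omega_j+\dbar u,\qquad
\omega=\omega_1+\omega_2+\dbar u+\del\bar u .
\]
The form $\dbar u$ is a multiple of $d\bar z_1\wedge dz_2$. Hence $\sigma_j^2=0$, $\sigma_1\wedge\sigma_2=\omega_1\wedge\omega_2$, and $\tr_\omega\sigma_1=1$. By \eqref{eq:star}, $\ast\sigma_1=\sigma_2$. So the metric conformal to $\omega$ with volume form $\omega_1\wedge\omega_2$ is GDF, and it is not split.
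\end{exa}

\begin{prop}\label{prop:flex}
If $b_1(X)=0$, every formal K\"ahler metric $g_0$ on the surface $X$ is a limit of real-analytic non-K\"ahler GDF metrics.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the set of all Hermitian metrics in type (1), and the set of split metrics in type (2). For $g'\in\mathcal F$, let $\gamma$ span the Dolbeault harmonic $(1,1)$-forms in the first case, and the closed anti-self-dual forms in the second. By Theorems~\ref{thm:sf} and~\ref{thm:split}, $\gamma$ has no zeros, and $|\gamma|_{g'}\,g'$ is the GDF metric conformal to $g'$. Up to scale, it depends continuously on $g'$, and it is real-analytic when $g'$ is.

We check that $g_0\in\mathcal F$ in type (2), as in \cite[Proposition 11]{Sf}. Let $\omega_0$ be its K\"ahler form, and normalize $\beta$ so that $|\beta|=|\omega_0|$. The forms $(\omega_0\pm\beta)/2$ are closed and semipositive, with square zero. We can therefore label them $\alpha_1,\alpha_2$ so that $[\alpha_j]$ is a multiple of $[\omega_j]$. Then $\alpha_j\wedge\omega_j\geq0$ has integral zero, so $\alpha_j$ is pointwise proportional to $\omega_j$.

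As $b_1=0$, a metric is conformally K\"ahler exactly when its Lee form is closed, and this is a closed condition. It fails for arbitrarily small perturbations of $g_0$ in $\mathcal F$. In type (1), use the non-K\"ahler Gauduchon perturbations of \cite[Corollary 5]{Sf}. In type (2), use $\alpha_1+e^{\varepsilon f}\alpha_2$ with $f_{z_1\bar z_2}\not\equiv0$: a split K\"ahler metric is locally a product, so this form is not conformally K\"ahler. Real-analytic metrics are dense in $\mathcal F$, so we may take the perturbations $g'$ real-analytic. The associated GDF metrics are not K\"ahler and, suitably scaled, converge to $g_0$.
\end{proof}

\section{Surfaces with $b_1=2$}\label{sec:two}

In this section $X=(E\times C)/G$ is of type (4) and $g$ is a smooth GDF metric. We lift all tensors to $E\times C$.

\subsection{The CR function of a GDF metric}
Our starting point is \cite[Lemma 21]{Sf}. It provides a holomorphic one-form $\theta$ and a harmonic $(0,1)$-form $\eta$, both of norm one, such that $[\eta]=c[\bar\theta]$ and
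\begin{equation}\label{eq:c}
a:=\langle\eta,\bar\theta\rangle\in(0,1],\qquad c=\operatorname{Vol}(X)\Big/\int_Xa\,dV_g\geq1 .
\end{equation}
Choose the flat coordinate $z$ on $E$ with $\theta=dz$, put $\psi=i\,dz\wedge d\bar z$, and write $\eta=c\,d\bar z+\dbar f$. In a unitary coframe $(\theta,\theta')$ we have $\eta=a\bar\theta+b\bar\theta'$, with $a^2+|b|^2=1$. As in \cite[Proposition 12]{Sf}, consider the harmonic forms
\begin{equation}\label{eq:PhiSigma}
\Phi=i\theta\wedge\eta,\qquad \Sigma=\ast\Phi=a\omega-\bar\Phi=i\theta'\wedge(a\bar\theta'-\bar b\,\bar\theta).
\end{equation}
Their difference is real and $\dbar$-closed. Hence
\begin{equation}\label{eq:rho}
\varrho:=c\psi-\Phi+\Sigma=\Sigma-i\,dz\wedge\dbar f
\end{equation}
is a real closed form. It is positive on the curves $\{z\}\times C$, and $[\varrho]^2=0$ because $\Sigma^2=0$. Since $H^{1,1}(X)$ is spanned by the area classes of the two factors, it follows that
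\[
\varrho=\omega_C+i\del\dbar\varphi ,
\]
where $\omega_C$ is an area form of constant curvature on $C$ and $\varphi$ is a real function on $X$. If $C$ is elliptic, we take a flat coordinate $w$ with $\omega_C=i\,dw\wedge d\bar w$.

Let $w$ be a local coordinate on $C$, and $\rho$ a local potential of $\omega_C$. Set
\[
\phi=\rho+\varphi,\qquad p=\phi_w,\qquad B=p_{\bar w}>0,\qquad \kappa=\varphi_{z\bar w}/B .
\]
Define global complex vector fields by
\[
Z=\del_z-\kappa\,\del_w,\qquad D=\del_z-\frac{p_z}{B}\,\del_{\bar w}.
\]
Both $\bar Z$ and $D$ annihilate $w$ and $p$. We call a function \emph{CR} if it is annihilated by $\bar Z$. Since $B_{\bar z}=\del_{\bar w}p_{\bar z}$ and $B_z=\del_{\bar w}p_z$, integration by parts gives, for every smooth function $u$,
\begin{equation}\label{eq:fibre}
\del_{\bar z}\int_{\{z\}\times C}u\varrho=\int_{\{z\}\times C}(\bar Zu)\varrho,\qquad
\del_z\int_{\{z\}\times C}u\varrho=\int_{\{z\}\times C}(Du)\varrho .
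\end{equation}

For a $(1,1)$-form $\gamma$ and a $(1,0)$-vector $Y$, write $\gamma[Y]=-i\gamma(Y,\bar Y)$. We have
\begin{equation}\label{eq:q}
q(y):=\varrho[\del_z-y\del_w]=\varphi_{z\bar z}-2\Re(\bar y\varphi_{z\bar w})+B|y|^2=q(\kappa)+B|y-\kappa|^2 .
\end{equation}

\begin{lemma}\label{lem:reduction}
The function $v=f+\varphi_z$ is CR. With $V=v_{\bar w}/B$, one has
\begin{equation}\label{eq:main}
q(V)=c-a,\qquad q(\kappa)=c-a^{-1},\qquad B|V-\kappa|^2=a^{-1}-a .
\end{equation}
Moreover, $g$ is K\"ahler if and only if $c=1$. In that case $\varphi$ does not depend on $z$, and $\omega=\psi+\varrho$ is a product metric.
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, $\Sigma=i\,dz\wedge\dbar v+i\,dw\wedge\dbar p$. From $\Sigma^2=0$ we get $\dbar v\wedge\dbar p=0$, that is, $\dbar v=V\dbar p$. Thus $\bar Zv=0$ and
\[
\Sigma=i(dw+V\,dz)\wedge\dbar p .
\]
Put $W=\del_z-V\del_w$. Then $\iota_W\Sigma=\iota_{\bar Z}\Sigma=0$, and \eqref{eq:PhiSigma} gives $\theta'(W)=0$ and $\theta'(Z)=b/a$. Therefore
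\[
\Phi[W]=\eta(\bar W)=a,\qquad \Phi[Z]=\eta(\bar Z)=a+|b|^2/a=a^{-1}.
\]
Now \eqref{eq:rho} and \eqref{eq:q} give \eqref{eq:main}.

If $g$ is K\"ahler, then $\bar\theta$ is harmonic, so $\eta=c\bar\theta$ and $c=1$. If $c=1$, then $a\equiv1$ by \eqref{eq:c}. Hence $\eta=\bar\theta$ and $\omega=\psi+\varrho$. In addition $\varphi_{z\bar z}=q(0)\geq q(\kappa)=0$, so $\varphi$ is constant along $E$.
\end{proof}

\subsection{A maximum principle}
The following criterion reduces rigidity to a linear property of $v$.

\begin{prop}\label{prop:max}
If $Dv=0$, then $g$ is K\"ahler.
\end{prop}

\begin{proof}
Suppose that $c>1$. Let $T$ be a real constant vector field on $E$, and put $u=T\varphi$.\smallskip

\noindent\emph{Step 1. An equation for $u$.} The identities $Dv=\bar Zv=0$ say that $Tv=V\,Tp$. Differentiating in $\bar w$, and using $v_{\bar w}=VB$ and $Tp=u_w$, we obtain $B\,TV=V_{\bar w}u_w$. By \eqref{eq:main}, $T(q(V))+a^2\,T(q(\kappa))=0$. In view of \eqref{eq:q}, this reads
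\begin{equation}\label{eq:lin}
(i\del\dbar u)[W]+a^2(i\del\dbar u)[Z]+2\Re\bigl(\overline{(V-\kappa)}\,V_{\bar w}\,u_w\bigr)=0 .
\end{equation}
The operator in \eqref{eq:lin} has no term of order zero. Its principal part is the sum of the squares of the real and imaginary parts of $W$ and $aZ$. By \eqref{eq:main}, it is elliptic where $a<1$.\smallskip

\noindent\emph{Step 2. The function $u$ is constant.} Otherwise, the set where $u$ attains its maximum has a nonempty boundary $K$. By Bony's theorem, $K$ is invariant under the flows of $\Re Z$ and $\Im Z$. By Hopf's maximum principle, $a=1$ on $K$. Since $a\leq1$, also $da=0$ on $K$.

Differentiate the identities $\bar Zp=0$ and $q(\kappa)=\bar Z\varphi_z$ in $\bar w$. The first gives $\bar ZB=\bar\kappa_{\bar w}B$, and then the second gives
\[
B\,\bar Z\kappa=\del_{\bar w}\bigl(q(\kappa)\bigr)=a^{-2}a_{\bar w}.
\]
Hence $[Z,\bar Z]=(\bar Z\kappa)\del_w-(Z\bar\kappa)\del_{\bar w}$ vanishes on $K$. The two flows therefore commute on $K$. An orbit is a holomorphic curve $z\mapsto(z,w(z))$, defined on all of $\C$, tangent to $Z$, and contained in $K$.

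If $C$ has genus at least two, $w(z)$ is constant and we set $\lambda=0$. If $C$ is elliptic, $w'=-\kappa$ is bounded, hence equal to a constant $\lambda$. Along the curve, $q(\kappa)=c-1$, so
\[
\del_z\del_{\bar z}\bigl(\varphi(z,w(z))\bigr)=c-1-|\lambda|^2 .
\]
As $\varphi$ is bounded, $|\lambda|^2=c-1>0$. So $C$ is elliptic and the curve lifts to a line of slope $\lambda\neq0$ in $\C^2$. Since $C/G\simeq\CP^1$, some element of $G$ acts on $C$ with linear part $\mu\neq1$. It maps our line to a line of slope $\mu\lambda$, which is also tangent to $Z$. The two lines meet transversally, which is absurd.\smallskip

\noindent\emph{Step 3. Conclusion.} Since $T\varphi$ is constant with mean zero, $\varphi$ does not depend on $z$. Hence $\kappa=0$, $q(\kappa)=0$, and $TV=0$. By \eqref{eq:main},
\[
B|V|^2=c-c^{-1}>0 .
\]
Thus $V\del_w$ is a $G$-invariant vector field on $C$ without zeros. But an invariant vector field vanishes at the ramification points of $C\to\CP^1$, and such points exist. This contradiction shows that $c=1$.
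\end{proof}

\section{A Liouville theorem}\label{sec:liouville}

Here $\varrho=\omega_C+i\del\dbar\varphi$ is any form on $E\times C$ that is positive on the curves $\{z\}\times C$. We keep the notation $\phi,p,B,Z,D$, and look for conditions under which a CR function $v$ satisfies $Dv=0$.

\subsection{Forms close to a product}
The first result uses Gaussian test functions of the kind introduced by Baouendi and Treves \cite{BT}.

\begin{prop}\label{prop:local}
Let $\varrho_0$ be an area form on $C$, with potentials $\phi^0$ on a finite atlas. If the local potentials $\phi$ are sufficiently $C^2$-close to $\phi^0$, then every smooth CR function $v$ satisfies $Dv=0$.
\end{prop}

\begin{proof}
Fix a point $(z_0,w_0)$. Put $\zeta=w-w_0$ and
\[
Q=\zeta\,\bigl(p-p(z_0,w_0)-\phi^0_{ww}(w_0)\,\zeta\bigr).
\]
Then $\bar ZQ=DQ=0$. When $\phi=\phi^0$, we have $Q=\phi^0_{w\bar w}(w_0)|\zeta|^2+O(|\zeta|^3)$. So there are $r,\varepsilon>0$, independent of the point, such that for all $\phi$ close to $\phi^0$,
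\[
\Re Q\geq\varepsilon|\zeta|^2\ \text{ on }\{z_0\}\times\{|\zeta|\leq r\},\qquad
\Re Q\geq\varepsilon r^2\ \text{ on }E\times\{r/2\leq|\zeta|\leq r\}.
\]
Let $\chi(w)$ be a cutoff supported in $|\zeta|<r$ and equal to one for $|\zeta|\leq r/2$. Set
\[
I_k(z)=\int_{\{z\}\times C}\chi\,v\,e^{-kQ}\varrho .
\]
By \eqref{eq:fibre}, $\del_{\bar z}I_k$ involves only the region where $d\chi\neq0$. It therefore decays exponentially in $C^1(E)$ as $k\to\infty$. Since $E$ is compact, $\del_zI_k$ decays exponentially as well. By \eqref{eq:fibre} again,
\[
k\int_{\{z_0\}\times C}\chi\,(Dv)\,e^{-kQ}\varrho\longrightarrow0 .
\]
Rescaling $\zeta$ by $\sqrt k$ identifies this limit with $2B\,Dv(z_0,w_0)\int_\C e^{-Q_2}$. Here $Q_2$ is the quadratic part of $Q(z_0,\cdot)$. Its real part is positive definite, so the Gaussian integral is nonzero.
\end{proof}

\subsection{The twisted cotangent bundle}
Let $A\to C$ be the holomorphic affine bundle, modeled on $K_C$, with local coordinates $(w,p)$ and transition rule
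\[
p'\,dw'=p\,dw+\del(\rho'-\rho).
\]
The map $(z,w)\mapsto(z,w,\phi_w)$ embeds $E\times C$ as a submanifold $S\subset E\times A$. Its normal bundle is the pullback of $K_C$.

Suppose that $\varphi$ and the CR function $v$ are real-analytic. Since $B\neq0$, we can use $(z,\bar z,w,p)$ as coordinates on the complexification of $E\times C$. In these coordinates $\bar Z=\del_{\bar z}$. Hence $v$ extends uniquely to a holomorphic function $F(z,w,p)$ near $S$. On $S$ we have
\begin{equation}\label{eq:F}
F_p=v_{\bar w}/B=V,\qquad F_z=Dv .
\end{equation}
We show that $F_z=0$ on $S$, by different arguments in the two cases for the genus of $C$.

\subsection{Genus at least two}
The idea is to move $S$ off itself inside the domain of existence of $F$. It is related to Hirschowitz's work on the Levi problem over manifolds with many vector fields \cite{Hi}.

\begin{prop}\label{prop:higher}
Let $C$ have genus at least two, and let $F$ be holomorphic near $S$. Assume that $F_p$ does not vanish identically on any of the curves $E\times\{w\}\subset S$. Then $F_z=0$ on $S$.
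\end{prop}

\begin{proof}
Let $U$ be the connected component of the space of holomorphic germs on $E\times A$ that contains the germs of $F$ along $S$. It is an unramified domain over $E\times A$. We regard $S$ as a submanifold of $U$, and $F$ as a function on $U$. Suppose that $F_z\not\equiv0$.\smallskip

\noindent\emph{Step 1. For each $x\in S$ there is $h\in\mathcal O(U)$ such that $h(x)\neq0$ and $\{h\neq0\}$ is Stein.}

Choose a holomorphic one-form $\vartheta$ on $C$ that is nonzero at the image of $x$. Let $C^\circ$, $A^\circ$, $U^\circ$ be the open sets where $\vartheta\neq0$. The bundle $A$ has a meromorphic section $\sigma$ with poles only at the zeros of $\vartheta$. Writing $p\,dw=\sigma+t\vartheta$ identifies $A^\circ$ with the Stein surface $C^\circ\times\C$. The vector fields $\xi_1=\vartheta^{-1}$ and $\xi_2=\del_t$ form a commuting frame of $A^\circ$. The first is meromorphic on $A$. The second is holomorphic on $A$ and vanishes over the zeros of $\vartheta$.

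The germ of $F_z$ at $x$ is nonzero. So some function $F_1=\del_z^j\xi_1^k\xi_2^lF$ satisfies $\del_zF_1(x)\neq0$. It is holomorphic on $U^\circ$, and has poles of bounded order along $U\setminus U^\circ$.

By hypothesis, $F_p$ does not vanish identically on the germ at $x$ of the hypersurface $\{w=w(x)\}$. So some function $F_2=\del_z^j\xi_2^lF$, with $l\geq1$, is nonzero at $x$. It is holomorphic on $U$ and vanishes on $U\setminus U^\circ$. For large $N$, the function $h=F_2^N\del_zF_1$ is therefore holomorphic on $U$, and
\[
\{h\neq0\}=U'\setminus\{F_2=0\},\qquad U':=\{\del_zF_1\neq0\}\subset U^\circ .
\]
It suffices to prove that $U'$ is Stein.

The map $(F_1,\operatorname{pr}_A)$ makes $U'$ an unramified domain over $\C\times A^\circ$. Take a Hartogs figure in $U'$ whose projection to $\C\times A^\circ$ extends to an embedded polydisc $P$. The figure is simply connected, so $z$ lifts to a $\C$-valued function on it. Then $z$ and $F$ extend holomorphically to $P$. The derivative of $z$ in the first coordinate has no zeros on $P$, because its reciprocal extends too. Thus $(z,\operatorname{pr}_A)\colon P\to E\times A^\circ$ is a local biholomorphism, and the germs of $F$ define a holomorphic map $P\to U^\circ$ extending the figure. By the identity theorem, $F_1$ pulls back to the first coordinate on $P$, so this map takes values in $U'$. The Docquier--Grauert theorem now shows that $U'$ is Stein.\smallskip

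\noindent\emph{Step 2. The class of $S$ in $H_4(U)$ has a representative disjoint from $S$.}

By compactness, there are functions $h_1,\dots,h_m$ as in Step 1, and $\varepsilon>0$, such that $\max_j|h_j|>\varepsilon$ on $S$. Put $U_0=U$ and $U_j=U_{j-1}\cap\{|h_j|<\varepsilon\}$. The manifold $M_j=U_{j-1}\cap\{h_j\neq0\}$ is a Stein threefold, and $M_j\cap\{|h_j|<\varepsilon\}$ is Stein and Runge in it. By excision and the Andreotti--Narasimhan theorem,
\[
H_4(U_{j-1},U_j)=H_4\bigl(M_j,M_j\cap\{|h_j|<\varepsilon\}\bigr)=0 .
\]
Hence $H_4(U_m)\to H_4(U)$ is surjective, while $U_m\cap S=\emptyset$.\smallskip

\noindent\emph{Step 3. Conclusion.} Let $\tau\in H^2(U;\mathbb R)$ be the Thom class of $S$. The class $\tau\cup[\psi]$ vanishes on cycles disjoint from $S$, hence on $S$ by Step 2. But $\tau$ restricts on $S$ to the Euler class $c_1(K_C)$ of the normal bundle. Therefore
\[
0=\langle\tau\cup[\psi],[S]\rangle=\deg K_C\cdot\int_E\psi>0,
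\]
a contradiction.
\end{proof}

\subsection{Genus one}
Now the normal bundle of $S$ is trivial, and we use approximation instead. If $C=\C/\Lambda$, then
\[
A=\C^2/\{(\lambda,\bar\lambda):\lambda\in\Lambda\}\simeq(\C^*)^2 .
\]
Let $x=(x_1,x_2)$ be the coordinates on $(\C^*)^2$. Let $\mathscr O$ be the space of germs of holomorphic functions on $A$, and $y\colon\mathscr O\to\C$ the evaluation map. Denote by $\mathcal D$ the algebra generated by $x_1^{\pm1},x_2^{\pm1}$ and all the derivatives $\del^\alpha y$.

The next lemma belongs to Bishop's theory of algebras stable under differentiation \cite{Bi}; see also \cite{Za}. We prove the form that we need, by Bishop's method.

\begin{lemma}\label{lem:bishop}
Let $K\subset\mathscr O$ be compact, and let $M$ be a connected component of $\mathscr O$. Then the characteristic function of $M$ is a uniform limit on $K$ of elements of $\mathcal D$.
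\end{lemma}

\begin{proof}
Let $\mathcal J=A\times\C^{\mathbb N^2}$ be the space of formal jets, with the product topology. Then $\mathscr O$ injects into $\mathcal J$, and the elements of $\mathcal D$ are functions on $\mathcal J$. The spectrum of the uniform closure of $\mathcal D$ on $K$ is the compact set
\[
\widehat K=\{\mathbf j\in\mathcal J:\ |Q(\mathbf j)|\leq\|Q\|_K\text{ for all }Q\in\mathcal D\}.
\]
We show that $\widehat K$ is locally contained in finitely many sheets of $\mathscr O$.\smallskip

\noindent\emph{Step 1. The jets in $\widehat K$ converge.} Choose $\delta>0$ such that $|x_1|,|x_2|>2\delta$ on $K$, and every germ in $K$ extends to the polydisc of radius $2\delta$ about its base point. Let $K'\subset\mathscr O$ be the compact set of the germs of these extensions over the closed polydiscs of radius $\delta$. The algebra $\mathcal D$ is stable under differentiation. So the Cauchy estimates on $K$ give
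\[
|\del^\alpha Q(\mathbf j)|\leq\alpha!\,\delta^{-|\alpha|}\|Q\|_{K'}\qquad(Q\in\mathcal D,\ \mathbf j\in\widehat K).
\]
Thus $\mathbf j$ is the jet of a function $y_{\mathbf j}$, holomorphic on the polydisc of radius $\delta$ about its base point. On the polydisc of radius $\delta/2$, summing the Taylor series gives
\begin{equation}\label{eq:cauchy}
|P(x,y_{\mathbf j}(x))|\leq4\|P\|_{K'}
\end{equation}
for every polynomial $P(x,y)$.\smallskip

\noindent\emph{Step 2. Finiteness.} Let $\Delta$ be a polydisc of radius $\delta/4$ that meets the projection of $\widehat K$. For $\mathbf j\in\widehat K$ over $\Delta$, the estimate \eqref{eq:cauchy} holds on $\Delta$. We claim that there are only finitely many distinct functions $y_{\mathbf j}|_\Delta$.

Cover $K'$ by $N$ polydiscs in $\mathscr O$ whose concentric doubles are relatively compact polydiscs in $\mathscr O$. Let $l\geq1$ be an integer, to be chosen below, and put $m=Nl^2$. For each $d\geq1$, consider the polynomials
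\[
P=\sum_{k=0}^{m}P_k(x)\,y^k,\qquad \deg P_k<d .
\]
They form a space of dimension $(m+1)d(d+1)/2$. Vanishing to order $ld$ at the $N$ centers imposes $Nld(ld+1)/2\leq md(d+1)/2$ linear conditions. So there is a solution $P$ whose largest coefficient has modulus one. On the doubled polydiscs, $|P|\leq c_lR^d$, where $c_l$ is independent of $d$, and $R$ is independent of both $l$ and $d$. By the Schwarz lemma,
\begin{equation}\label{eq:small}
\|P\|_{K'}\leq c_l\,(2^{-l}R)^d .
\end{equation}

Suppose that $y_0,\dots,y_m$ are distinct functions among the $y_{\mathbf j}|_\Delta$. Their Vandermonde determinant $\mathcal V$ is not identically zero. By \eqref{eq:cauchy}, \eqref{eq:small} and Cramer's rule, $|\mathcal VP_k|\leq c_l'(2^{-l}R)^d$ on $\Delta$. Division by the fixed function $\mathcal V$ is continuous on the closed ideal $\mathcal V\,\mathcal O(\Delta)$. Hence $|P_k|\leq c_l''(2^{-l}R)^d$ on the concentric polydisc of half the radius, with $c_l''$ independent of $d$.

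The coefficients of a polynomial of degree less than $d$ are at most $R_1^d$ times its supremum on that polydisc, where $R_1$ depends only on $\Delta$. We obtain
\[
1\leq c_l''\,(2^{-l}RR_1)^d\qquad\text{for all }d .
\]
Choosing $l$ with $2^l>RR_1$ gives a contradiction. So there are at most $m$ such functions.\smallskip

\noindent\emph{Step 3. Conclusion.} Over $\Delta$, the set $\widehat K$ lies in finitely many sheets of $\mathscr O$. These sheets are connected, pairwise disjoint, and closed in $\mathcal J|_\Delta$. Thus $M\cap\widehat K$ is open and closed in the spectrum $\widehat K$. Shilov's idempotent theorem \cite[Chapter III]{Gam} places its characteristic function in the uniform closure of $\mathcal D$.
\end{proof}

\begin{prop}\label{prop:one}
Let $C$ be elliptic, and let $F$ be holomorphic near $S$. Then $F_z=0$ on $S$.
\end{prop}

\begin{proof}
For $z\in E$, let $\Gamma_z\colon C\to\mathscr O$ send $w$ to the germ of $F(z,\cdot)$ at the point $(w,\phi_w(z,w))$. Its image lies in a single component $M_z$ of $\mathscr O$. For $Q\in\mathcal D$, the function $Q(\Gamma_z(w))$ is the restriction to $S$ of a holomorphic function, so it is CR. By \eqref{eq:fibre},
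\[
z\longmapsto\int_{\{z\}\times C}(Q\circ\Gamma_z)\,\varrho
\]
is holomorphic on $E$, and therefore constant.

Suppose that $M_z\neq M_{z'}$. By Lemma~\ref{lem:bishop}, we can let $Q$ tend uniformly to $1$ on $\Gamma_z(C)$ and to $0$ on $\Gamma_{z'}(C)$. This gives $\int_C\omega_C=0$, which is false. So all the $M_z$ are equal to one component $M$.

Fix $(z_0,x_0)\in S$. For $z$ near $z_0$, the germ of $F(z,\cdot)$ at $x_0$ belongs to $M_z=M$. By the Poincar\'e--Volterra theorem, $M$ has only countably many points over $x_0$. Hence the holomorphic function $z\mapsto F(z,x_0)$ takes countably many values near $z_0$, and so it is constant.
\end{proof}

\section{Metric rigidity}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Theorem~\ref{thm:sf}, we may assume that $X$ is of type (4). We use the notation of Section~\ref{sec:two}. By Proposition~\ref{prop:max}, it is enough to prove that $Dv=0$.\smallskip

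\noindent(1) If $g$ is real-analytic, then so are $\eta$ and $\varrho$. By elliptic regularity, so are $f$, $\varphi$ and $v$. Thus $v$ extends to a holomorphic function $F$ near $S$.

If $C$ is elliptic, \eqref{eq:F} and Proposition~\ref{prop:one} give $Dv=0$. In higher genus, Proposition~\ref{prop:higher} gives the same, unless $V$ vanishes on some curve $E\times\{w\}$. On such a curve, \eqref{eq:main} yields
\[
\varphi_{z\bar z}=q(0)=c-a\geq c-1 .
\]
Integrating over $E$ gives $c=1$, and $g$ is K\"ahler by Lemma~\ref{lem:reduction}.\smallskip

\noindent(2) The curve $C$ has no nonzero $G$-invariant holomorphic vector field. So the Killing field is $T=\lambda\del_z+\bar\lambda\del_{\bar z}$, for a constant $\lambda\neq0$. Its flow preserves $\theta$ and the harmonic form $\eta$, and therefore $\varrho$. It follows that $T\varphi$ and $Tf$ are constants. They have mean zero, so they vanish. Hence $Tv=Tp=0$, and
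\[
\lambda Dv=\lambda Dv+\bar\lambda\bar Zv=Tv-V\,Tp=0 .
\]

\noindent(3) Let $g_0$ be a formal K\"ahler metric. By Lemma~\ref{lem:reduction}, its form $\varrho_0$ is pulled back from $C$. Harmonic forms depend continuously on the metric. So if $g$ is close to $g_0$, then $\varrho$ is close to $\varrho_0$, and its local potentials can be chosen close to those of $\varrho_0$. The conditions $\bar Zv=0$ and $Dv=0$ are unaffected by constant rescalings of the coordinates. Proposition~\ref{prop:local} therefore applies.\smallskip

Finally, every formal K\"ahler metric on $X$ is a product, by Lemma~\ref{lem:reduction}. Conversely, take the product of a flat metric on $E$ with a $G$-invariant metric on $C$. The forms $dz$, $d\bar z$ and the two area forms are parallel, and their products span the cohomology of $X$. So all harmonic forms are parallel, and the metric is formal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
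By Theorem~\ref{thm:sf}, $X$ carries a formal K\"ahler metric. Hence (4) implies (3), and Proposition~\ref{prop:flex} shows that (1) implies both (2) and (4). If $b_1(X)>0$, then (2) fails by Theorem~\ref{thm:rigid}(1), and (3) fails by Theorem~\ref{thm:rigid}(3).
\end{proof}

\begin{rmk}\label{rmk:open}
In the proof of Theorem~\ref{thm:rigid}(1), real-analyticity serves only to extend $v$ holomorphically to a neighborhood of $S$. Lemma~\ref{lem:reduction} and Proposition~\ref{prop:max} hold for all smooth metrics. The hypothesis could therefore be dropped if every smooth CR function on $S$ satisfied $Dv=0$. We do not know whether this is true when $\varrho$ is far from a product.
\end{rmk}

\end{document}
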